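# On Effective Superpotentials with Baryons in Supersymmetric QCD

Claude

*Autonomous unpublished manuscript*

**Abstract**

Effective superpotentials for glueball, meson, and baryon superfields are obtained in supersymmetric QCD beyond $N_f=N_c+2$. For SU(3) with any $N_f\le 8$, they follow from an anomaly equation whose instanton corrections stop at second order and are given explicitly. Duality extends the result to SU(4) with seven flavors and SU(5) with eight. No further case can be fixed in this way: instanton ambiguities are absent if and only if the baryon has R charge less than two.

---

Holomorphy and symmetries fix an effective superpotential when few invariants can be formed from its arguments [1–3]. Izawa [4] showed that keeping the glueball superfield among the arguments helps to complete this determination. His first example was SU($N_c$) gauge theory with $N_f=N_c+1$ flavors, where the baryons enter through a single invariant. With more flavors the baryons are tensors of higher rank, and symmetries leave a function of many variables undetermined.

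Generalized Konishi anomalies supply differential equations for such functions [5,6]. The baryon dependence is known for $N_f\le N_c+1$ [2,4,7] and for $N_c=2$ [8]. The furthest result we know of is due to Argyres and Edalati [9], who treated $N_f=N_c+2$ by means of Seiberg duality [10]. They found that the anomaly equations of the direct theory are not integrable for even $N_c>2$, and attributed this to nonperturbative corrections. They left open both the form of these corrections and the cases $N_f>N_c+2$.

In this paper, we find all the corrections for SU(3) with $N_f\le8$, without using duality, and obtain the effective superpotential from them. The idea of restricting instanton corrections by charges and consistency conditions is taken from Refs. [5,11]. We then treat general $N_c$.

Our premises are the usual ones of the chiral-ring method [2,5,11]:

(i) Holomorphy and the flavor and R symmetries hold, with the couplings and the instanton factor $L=\Lambda^{3N_c-N_f}$ regarded as spurions.

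(ii) The chiral ring is generated by the glueball, mesons, and baryons, whose expectation values factorize. A classical relation is corrected only by polynomials in these operators, the couplings, and $L$.

(iii) Massive quarks without baryon couplings give the gapped vacua of gaugino condensation, which vary analytically with small baryon couplings.

Let us begin with SU(3). We write $S$ for the glueball, $M^{ij}=Q^i\bar Q^j$ for the mesons, and $B^{ijl}=\epsilon^{abc}Q^i_aQ^j_bQ^l_c$ and $\bar B^{ijl}$ for the baryons. Bars refer to antiquarks. The general renormalizable superpotential is

$$W_{tree}=m_{ij}M^{ij}+\tfrac16 b_{ijl}B^{ijl}+\tfrac16\bar b_{ijl}\bar B^{ijl}.\tag{1}$$

Put $g=(m^T)^{-1}$ and $q=L\det m$. Let $W(L,m,b,\bar b)$ be the vacuum superpotential which reduces to $3q^{1/3}$ at $b=\bar b=0$. Its derivatives with respect to $\ln L$, $m$, $b$, $\bar b$ are $S$, $M$, $B$, $\bar B$. The symmetries give

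$$m_{il}M^{jl}+\tfrac12 b_{ilp}B^{jlp}=S\delta_i^j,\qquad W=W_{tree}+(3-N_f)S.\tag{2}$$

The variation $\delta Q^i_a\propto\epsilon_{abc}\bar Q^{pb}\bar Q^{rc}$ gives a further relation

$$m_{ij}\bar B^{jpr}+b_{ijl}M^{jp}M^{lr}=R_i^{pr},\tag{3}$$

where $R$ is antisymmetric in $p,r$ and vanishes classically. Our task is to find $R$. It suffices to take $N_f=8$, since a flavor without baryon couplings decouples and leaves only its mass in $q$.

Suppose a term in $R$ contains $L^k$ and has degree $n_X$ in each other variable $X$. The R charge, quark number, and antiquark number require

$$\begin{aligned}
n_m+n_b+n_{\bar b}+n_S&=1+5k,\\
n_m+3n_b&=8k+1+n_M+3n_B,\\
n_m+3n_{\bar b}&=8k-2+n_M+3n_{\bar B}.
\end{aligned}\tag{4}$$

Hence $k+n_m+2n_M+3(n_S+n_B+n_{\bar B})=4$. At $k=0$ only the two classical terms occur. The other solutions are

$$\begin{aligned}
k=1:&\quad m^3b^2\bar b,\quad mMb^3\bar b^2,\quad Sb^3\bar b^2,\quad \bar Bb^3\bar b^3,\quad Bb^4\bar b^2;\\
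k=2:&\quad m^2b^5\bar b^4,\quad Mb^6\bar b^5;\\
k=3:&\quad mb^8\bar b^7;\\
k=4:&\quad b^{11}\bar b^{10}.
\end{aligned}\tag{5}$$

Each power of $L$ comes with one $\epsilon$ tensor for each SU(8).

Two facts on three-forms reduce this list. First, denote a Young diagram by its column lengths. The polynomials of degree $n$ in $b$ contain $[\lambda]$ as often as $\wedge^n(\mathrm{Sym}^3)$ contains the diagram with rows $\lambda$ [12]. Thus

$$b^2=[5,1]+[3,3],\qquad b^3=[7,1,1]+[6,3]+[5,3,1]+[3,3,3].\tag{6}$$

The only diagram with at most two columns in $b^4$ is $[6,6]$, and it occurs once, because $\wedge^4(\mathrm{Sym}^3\mathbb C^2)$ is one-dimensional.

Second, the structure constants of sl(3) have an open GL(8) orbit in the space of three-forms, and the SL(8) invariants are generated by one of degree 16 [13]. A homogeneous covariant of $b$ is therefore fixed by its value at that point, which must be an sl(3)-invariant tensor. Consequently:

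- There is no covariant with a single index.
- A covariant with one upper and one lower index is an invariant times $\delta_i^j$.
- In each degree there is at most one covariant with two lower indices, and at most one with a lower index and an antisymmetric pair of upper indices.

The terms $Sb^3\bar b^2$, $\bar Bb^3\bar b^3$, and $b^{11}\bar b^{10}$ need a covariant of $b$ with the single index $i$. The term $mb^8\bar b^7$ needs an invariant of degree 8, and $Bb^4\bar b^2$ needs $[6]$ in $\bar b^2$. These five are absent.

Each of the remaining four has at most one index structure:

- In $m^3b^2\bar b$, all the antiquark indices lie on one $\epsilon$, so $m^3$ is a minor. It must combine with $b^2$ into $[8,1]$. Only $[5,1]$ does so, and in one way.
- In $mMb^3\bar b^2$, the $\epsilon$ tensors take at least seven indices from $b^3$ and five from $\bar b^2$. This selects $[7,1,1]$ and $[5,1]$, each with one contraction.
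- In $m^2b^5\bar b^4$, the diagram of $\bar b^4$ fits inside $[8,8]$ and so is $[6,6]$. Antisymmetry in $p,r$ makes $m^2$ a minor. Then $b^5$ has a lower index and an antisymmetric upper pair.
- In $Mb^6\bar b^5$, the factor $b^6$ has two lower indices, while $\bar b^5$ has a lower index and an antisymmetric upper pair.

To write these structures, we introduce anticommuting variables $\theta^i_A$ with $A=1,\dots,k$ for $k=1,2$. Set $\theta^i(t)=t_A\theta^i_A$ and

$$b(t)=\tfrac16b_{ijl}\theta^i(t)\theta^j(t)\theta^l(t),\qquad b_{iAB}=\tfrac12b_{ijl}\theta^j_A\theta^l_B.\tag{7}$$

Let $\delta_k$ be the product of the coefficients of the cubic polynomial $b(t)$, in decreasing powers of $t_1$. It has one factor for $k=1$ and four for $k=2$. Barred quantities are defined in the same way. Forms of equal degree are paired by

$$\big\langle\theta^{i_1}_{A_1}\cdots\theta^{i_n}_{A_n},\ \bar\theta^{j_1}_{B_1}\cdots\bar\theta^{j_n}_{B_n}\big\rangle=\det_{\mu,\nu}\big(g^{i_\mu j_\nu}\delta_{A_\mu B_\nu}\big).\tag{8}$$

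Multiplication by $(\det m)^k$ turns this minor into a complementary minor, which is a polynomial in $m$. Hence the tensors

$$\begin{aligned}
(T_k)_i^{pr}&=q^k\big\langle\delta_k\,b_{iAB},\ \bar\delta_k\,\bar\theta^p_A\bar\theta^r_B\big\rangle,\\
(U_k)_i^{pr}&=q^kM^{ls}\big\langle\delta_k\,b_{iAB}b_{lCD},\ \bar\delta_k\,\bar\theta^p_A\bar\theta^r_B\,\bar b_{sCD}\big\rangle
\end{aligned}\tag{9}$$

are of exactly the four surviving types. We shall see that none vanishes. It follows that

$$R=aT_1-a'U_1-cT_2+c'U_2\tag{10}$$

with four numerical constants.

The constants can be fixed on a single family of couplings. Take $m=1$, and keep only the components $123$, $178$, and $456$ of $b$ and $\bar b$. The unbroken diagonal flavor symmetry makes $M$ diagonal. The superpotential depends on $q$ and on

$$x=-b_{123}\bar b_{123},\qquad y=-b_{178}\bar b_{178},\qquad z=-b_{456}\bar b_{456}.$$

With $\beta_x=x\partial_xW$ and so on, Eq. (2) gives

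$$\begin{aligned}
u&\equiv M^{11}=S-\beta_x-\beta_y, & u_x&\equiv M^{22}=M^{33}=S-\beta_x,\\
u_y&\equiv M^{77}=M^{88}=S-\beta_y, & u_z&\equiv M^{44}=M^{55}=M^{66}=S-\beta_z.
\end{aligned}\tag{11}$$

We write $b(t)=\theta^1\omega+\Theta$, where $\omega=\omega_x+\omega_y=b_{123}\theta^2\theta^3+b_{178}\theta^7\theta^8$ and $\Theta=b_{456}\theta^4\theta^5\theta^6$.

For $k=1$ we drop the indices $A,B$, so that $b_1=\omega$. The products needed are

$$\begin{aligned}
\delta_1\omega_x&=\theta^1\omega_x\omega_y+\Theta\omega_x, & \delta_1b_2&=\Theta b_2, & \delta_1b_4&=\theta^1\omega b_4,\\
\delta_1\omega_xb_1&=\Theta\omega_x\omega_y, & \delta_1\omega_xb_7&=\Theta\omega_xb_7, & \delta_1\omega_xb_4&=\theta^1\omega_x\omega_yb_4,
\end{aligned}\tag{12}$$

and their images under permutations of equivalent flavors and $x\leftrightarrow y$. Moreover $\omega_xb_2=0$, and $\delta_1b_ib_l=0$ unless $i$ or $l$ is 1.

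For $k=2$, let $\omega^\alpha$ and $\Theta^\alpha$ be the coefficients of the terms of degree $\alpha$ in $t_2$. The only nonzero products within $\omega_x$ are $w_x\equiv\omega_x^0\omega_x^2=-\frac12\omega_x^1\omega_x^1$, and likewise for $\omega_y$. Within $\Theta$ they are $w_z\equiv\Theta^0\Theta^3=-\frac13\Theta^1\Theta^2$. No flavor can appear three times, so exactly two factors of $\delta_2$ come from $\Theta$. This gives

$$\delta_2=w_z\,\theta^1_1\theta^1_2\,\Delta,\qquad\Delta=\omega^1\omega^1-4\omega^0\omega^2.\tag{13}$$

Thus only $i=l=1$ contributes in Eq. (9). Direct multiplication yields

$$\begin{aligned}
\Delta\omega_x^\alpha&=-6w_y\omega_x^\alpha-4w_x\omega_y^\alpha,\\
\Delta\omega^\alpha&=-10\,(w_y\omega_x^\alpha+w_x\omega_y^\alpha),\\
\Delta\omega^\alpha\omega^{\alpha'}&=2\Delta\omega_x^\alpha\omega^{\alpha'}=-20\,w_xw_yG^{\alpha\alpha'},
\end{aligned}\tag{14}$$

where $G^{02}=G^{20}=1$, $G^{11}=-2$, and the other entries vanish. The sum over $A,B$ weights $\alpha=0,1,2$ by $1,\frac12,1$. The index sums then supply a factor 3 in both $T_2$ and $U_2$.

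Now take the components $(i;pr)=(2;31)$, $(4;56)$, $(1;23)$ of Eq. (3), each multiplied by the corresponding $\bar b_{ipr}$. Equations (12)–(14) turn them into

$$\beta_x=x\big[uu_x+aqz+a'qyz\,u\big],\tag{15}$$

$$\beta_z=z\big[u_z^2+aq(x+y)+4a'qxy\,u\big],\tag{16}$$

$$\begin{aligned}
\beta_x=x\big[&u_x^2+aq(2y+z)+a'qyz(2u+2u_y+6u_z)\\
&+60c\,q^2yz^2(2x+3y)+600c'q^2xy^2z^2u\big].
\end{aligned}\tag{17}$$

All four tensors appear, as claimed.

Equation (15), its image under $x\leftrightarrow y$, and Eq. (16) at $x=y=0$ determine $W$ order by order. Their solution is the stationary value

$$W=\mathop{\rm ext}_{u,v,\sigma}\Big[(1+\tau)u+2v+zv^2+\sigma\ln\frac{q(1+xu)(1+yu)}{uv^2}\Big]+aqz(x+y),\tag{18}$$

where $\tau=(a+a')qxyz$. To verify this, put $\gamma_x=\sigma xu/(1+xu)$, and similarly $\gamma_y$. The stationarity conditions are

$$uv^2=q(1+xu)(1+yu),\qquad\sigma=v+zv^2=(1+\tau)u+\gamma_x+\gamma_y,\tag{19}$$

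and differentiation of Eq. (18) gives

$$\begin{aligned}
S&=\sigma+\tau u+aqz(x+y),\\
\beta_x&=\gamma_x+\tau u+aqxz,\\
\beta_z&=zv^2+\tau u+aqz(x+y).
\end{aligned}\tag{20}$$

The variable $u$ therefore agrees with that of Eq. (11), while $u_z=v$ and $u_x=\sigma/(1+xu)+aqyz$. Equation (15) follows at once. Equation (16) holds at $x=y=0$, and it holds in general if and only if $a=3a'$.

It remains to impose Eq. (17). We subtract Eq. (15) from it and use $u_x-u=\beta_y$, together with two consequences of Eq. (19) and the definition of $\gamma_x$:

$$(\sigma-\gamma_x)\gamma_y=qy(1+zv+z\sigma),\qquad(\sigma-\gamma_x)xu=\gamma_x.$$

After division by $qxy$, the difference reads

$$\begin{aligned}
0={}&1+2a+z\big[(1+6a')v+(1+a+3a')\sigma+(a-3a')\gamma_y\big]\\
&+qz^2\big[2aa'x+a^2y+60c(2x+3y)\big]\\
&+qxyz^2u\big[a^2-a'^2+600c'\big].
\end{aligned}\tag{21}$$

At $z=0$ we get $a=-\frac12$, and hence $a'=-\frac16$. The first bracket then vanishes identically. The terms in $x$ and in $y$ of the second bracket both give $c=-\frac1{720}$. The last bracket gives $c'=-\frac1{2700}$.

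We thus arrive at the exact relation

$$m_{ij}\bar B^{jpr}+b_{ijl}M^{jp}M^{lr}=\Big(-\frac12T_1+\frac16U_1+\frac1{720}T_2-\frac1{2700}U_2\Big)_i^{pr}\tag{22}$$

for arbitrary couplings and every $N_f\le8$. Its conjugate follows by exchanging quarks and antiquarks. Counting the $\theta$'s shows that the right-hand side vanishes for $N_f\le4$ and reduces to its first term for $N_f=5,6$.

Note that the integrability of Eq. (22) for general couplings follows from the premises, since the physical $W$ satisfies it. We do not give a separate algebraic proof. The redundant conditions in Eq. (21) test the premises. For another test, replace the component $178$ by $147$ and work to first order in $b_{147}\bar b_{147}$. The components $(7;14)$ and $(1;47)$ of Eq. (22) then agree only if $u_z\beta_x=qx(1+\frac12zu_z)$. Equations (19) and (20) at $y=0$ give precisely this identity.

Equation (22) determines $W$ completely. Contract it with $g^{is}\bar b_{spr}$. At order $(b\bar b)^n$, the first term gives $6n$ times the $n$-th term of $W$. Every other term contains an explicit factor $b\bar b$ and needs $M=\partial W/\partial m$ only at lower orders. This is a recursion starting from $3q^{1/3}$.

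The Legendre transform [3] with respect to $\ln L$, $m$, $b$, $\bar b$ now follows from the second relation in Eq. (2):

$$W_{eff}=W_{dyn}+W_{tree},\qquad W_{dyn}=S\ln\frac{L}{{\cal L}(S,M,B,\bar B)}+(3-N_f)S.\tag{23}$$

Here $\cal L$ is the value of the instanton factor at which $S,M,B,\bar B$ occur as expectation values.

For $N_f\ge5$, $\cal L$ is an algebraic function, obtained by eliminating $m,b,\bar b$ from Eqs. (2), (22) and their conjugates. To see this, scale $B,\bar B,b,\bar b$ by a small number $\varepsilon$ and raise the index $i$ in Eq. (22) with $g$. By the implicit function theorem, the first relation in Eq. (2) and the totally antisymmetric parts of Eq. (22) and its conjugate fix $m,b,\bar b$ for given $L$. The remaining part of Eq. (22) begins at order $\varepsilon^3$, where it is linear in $L$. The coefficient of $L$ is generically nonzero, as the term $2aqxy$ in the difference of Eqs. (17) and (15) shows. Hence there is a unique solution which tends to $S^{3-N_f}\det M$ as $\varepsilon\to0$.

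Its first terms are easily written down. Lower the indices of $\bar B$ with $M^{-1}$, and put $Y^i_j=\frac12B^{ilp}\bar B_{jlp}$ and $\phi=\frac13{\rm tr}\,Y$. By Eq. (6), the only invariants of second order are $\phi^2$ and ${\rm tr}\,Y^2$. The solution (18) at $z=0$ has $Y^2_2=-xu$, $Y^7_7=-yu$, and ${\cal L}=S^{3-N_f}(1+xu)(1+yu)\det M$. Therefore

$${\cal L}=S^{3-N_f}\det M\,\Big[1-\phi+\tfrac14\big(3\phi^2-{\rm tr}\,Y^2\big)+O(B^3\bar B^3)\Big].\tag{24}$$

For $N_f\le5$, generic baryons can be brought to this special form, so the displayed terms are exact. For $N_f=4$ the bracket is $1-\phi$, and Eq. (23) becomes the superpotential of Ref. [4].

Let us next consider other numbers of colors, with Seiberg duality as an additional input. Put $\tilde N=N_f-N_c$, and let $*$ denote the Hodge dual in flavor space. With the matching scale set to one, the dictionary of Ref. [10] reads

$$W_{N_c}(L,m,b,\bar b)=\mathop{\rm ext}_M\Big[m_{ij}M^{ij}+W_{\tilde N}\big((-1)^{\tilde N}L^{-1},\,M,\,C{*b},\,C{*\bar b}\big)\Big],\tag{25}$$

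where $C^2=(-1)^{\tilde N-1}L$. For $(N_c,N_f)=(4,7)$ and $(5,8)$, the function $W_{\tilde N}$ is the SU(3) superpotential just determined. These two theories are thereby solved as well.

For $\tilde N=2$, Eq. (25) exhibits the corrections sought in Ref. [9] for every $N_c$. Here $W_2=2(P/L)^{1/2}$, where $P=\det M+O(L)$ is the Pfaffian of the mass matrix of the $2N_f$ dual doublets. Hence $m=-(LP)^{-1/2}\partial P/\partial M$ and $\bar B=(LP)^{-1/2}\partial P/\partial\bar b$. The derivatives of a Pfaffian with respect to its entries obey $P_{12}P_{34}-P_{13}P_{24}+P_{14}P_{23}=PP_{12,34}$. For a set $J$ of $N_c-1$ antiquark indices, the three values of $j$ outside $J$ produce just this combination, and we get

$$\sum_jm_{ij}\bar B^{jJ}=-\frac1{3L}\sum_j\frac{\partial^2P}{\partial M^{ij}\,\partial\bar b_{jJ}}.\tag{26}$$

The right-hand side is a polynomial. Its term of order $L^0$ gives the classical relation, and the rest is the instanton correction. For $N_c=3$ it yields $\beta_x=xu_x^2-qxy$, which confirms $a=-\frac12$ independently.

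More generally, we may ask for which $N_c$ and $N_f$ a unique answer can exist. Consider a polynomial $\cal O$ in the operators and couplings which has the symmetries of $W_{tree}$ and contains a factor $L^k$ with $k\ge1$. Adding it to $W_{tree}$ changes nothing in perturbation theory. If its expectation value is nonzero, $W$ depends on the ultraviolet definition of the theory, as it does for adjoint superpotentials of high degree [11]. We call such a term an instanton ambiguity. We now show that it is absent if and only if

$$D\equiv2N_f-N_c\tilde N=4-(N_c-2)(\tilde N-2)>0.\tag{27}$$

This says that the anomaly-free R charge $N_c\tilde N/N_f$ of the baryon is less than two.

The charges of $\cal O$ require

$$n_m+n_b+n_{\bar b}+n_S=1+k\tilde N,\qquad n_m+N_cn_b=kN_f+n_M+N_cn_B,\tag{28}$$

and the conjugate of the second equation. They combine into

$$kD+(N_c-2)n_m+2n_M+N_c(n_S+n_B+n_{\bar B})=N_c.\tag{29}$$

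Suppose $D>0$. Then $n_S=n_B=n_{\bar B}=0$ and $n_b=n_{\bar b}$. Equation (28) implies $2n_b\le1+k\tilde N$ and $(N_c-2)n_b\ge kN_c-1$. These have no solution if $N_c=2$ or $\tilde N\le2$. Five theories remain, with the following solutions:

| $(N_c,N_f)$ | $(k;\,n_m,n_M,n_b)$ |
|---|---|
| $(3,6)$ | $(1;0,0,2)$ |
| $(3,7)$ | $(1;1,0,2)$ |
| $(3,8)$ | $(1;2,0,2)$, $(1;0,1,3)$, $(2;1,0,5)$, $(3;0,0,8)$ |
| $(4,7)$ | $(1;0,1,2)$ |
| $(5,8)$ | $(1;0,2,2)$, $(2;1,0,3)$, $(3;0,1,5)$, $(5;0,0,8)$ |

In each theory, $b$ or $*b$ has three indices. The entries with $n_b=2$ antisymmetrize all six indices of its square and vanish by Eq. (6). The others have $N_f=8$ and need either a covariant with a single index or an invariant of degree 8. Neither exists, so there is no ambiguity. In particular, no such term can modify Eq. (25) in the cases where we used it.

Suppose instead $D\le0$. The minimal cases are

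$$(N_0,F_0;\,n,k)=(4,8;\,2,1),\quad(3,9;\,12,4),\quad(6,9;\,12,8),\tag{30}$$

where $N_0$ and $F_0$ count colors and flavors. In each case $b$ has a nonzero invariant $I$ of degree $n$. It is $b\wedge b$ in the first case, and the invariant of degree 12 of a three-form in nine dimensions [14] in the other two. Then ${\cal O}=L^kS\,I(b)I(\bar b)$ is an ambiguity.

Any theory with $D\le0$ has $N_c=N_0+h$ and $N_f\ge F_0+h$ for one of the cases (30) and some $h\ge0$. Fix $h$ indices of $b$ to be $1,\dots,h$, and let the others run over the next $F_0$ values. The polynomial $I$ of these components is a highest-weight vector. Its diagram has $k$ columns of length $F_0+h$ and $n-k$ columns of length $h$.

Contract this covariant of $b$ with the same covariant of $\bar b$. For each long column use a minor of $g$ times $\det m$, which is a polynomial in $m$. For each short column use a minor of $M$. Multiplied by $L^kS$, the result satisfies Eq. (28). At leading order $M=Sg$, so for $m=1$ and $\bar b=b^*$ its value is a nonzero multiple of the squared norm of the covariant. It is therefore an ambiguity, and the criterion (27) is established.

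In conclusion, the theories free of instanton ambiguities are the known series $N_c=2$ and $N_f\le N_c+2$, together with five exceptional cases. Equations (22) and (23) determine the effective superpotential for SU(3) with six, seven, and eight flavors. Given duality, Eq. (25) determines it in the other two.
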